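\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ho}{\mathrm H}
\DeclareMathOperator{\Ehr}{Ehr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Root polytopes, parking functions, and HOMFLY homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
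K\'alm\'an and Murakami expressed the top of the HOMFLY polynomial of a homogeneous link through root polytopes and parking functions, and Kato extended their formula to all diagrams. We lift these results to triply graded HOMFLY homology, with no hypothesis on the diagram. The homology obeys Morton's inequality, and in the extremal quantum degree it is computed by an explicit complex built from the signed Seifert graph. For a special alternating link the extremal group a) is dual to a quotient of the face ring of a triangulated root polytope, b) has a basis indexed by parking functions, and c) can be read from the sutured Floer homology of the Seifert surface complement.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns one extremal piece of the triply graded Khovanov--Rozansky homology of a link. That homology is defined through closed braids and is hard to compute. We show that the piece in question can be read from an arbitrary diagram, using only its Seifert graph.

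Let $D$ be an oriented link diagram with $n$ crossings, writhe $w$, and $s$ Seifert circles. Its \emph{Seifert graph} $G$ has a vertex for each Seifert circle and an edge for each crossing, and it is bipartite. Write $N$ for the set of negative edges. Subgraphs always contain all vertices, so we treat them as sets of edges. We normalize the HOMFLY polynomial by $v^{-1}P_+-vP_-=zP_0$ and $P_{\text{unknot}}=1$. Morton \cite{morton} proved that its $z$-degree is at most $n-s+1$. The coefficient of $z^{n-s+1}$ is called the \emph{top} of $P$.

The \emph{root polytope} $Q_G$ of a bipartite graph \cite{post} is the convex hull of the vectors $\mathbf u+\mathbf v$, where $uv$ is an edge and boldface denotes a standard basis vector. Let $\Ehr_G(x)$ be the series whose $x^j$-coefficient counts lattice points in $jQ_G$ (it is $1$ if $G$ has no edges), and put $I_G(x)=(1-x)^{s-1}\Ehr_G(x)$. K\'alm\'an and Murakami \cite{km} showed that for a positive special alternating diagram the top is $v^{n-s+1}I_G(v^2)$. They described $I_G$ both by the $h$-vector of a triangulation of $Q_G$ and as a parking function enumerator, and they reached homogeneous links through the product formula of Murasugi and Przytycki \cite{mp}. K\'alm\'an and Postnikov \cite{kp} then identified $I_G$ with the interior polynomial. The most general statement so far is due to Kato \cite{kato}: for every diagram, the top is
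\begin{equation}\label{eq:kato}
v^{w-s+1}\sum_{Z\subset N}(-1)^{|Z|}I_{G\setminus Z}(v^2).
\end{equation}

Let $\mathscr H^{i,a,m}(L)$ be the reduced HOMFLY homology \cite{kr,kh} of the link $L$, with rational coefficients, graded so that
\[\sum(-1)^mq^iv^a\dim\mathscr H^{i,a,m}(L)=P_L(v,q^{-1}-q).\]
The top of $P$ is then the Euler characteristic of
\[\Top(D)=\mathscr H^{-(n-s+1),*,*}(L).\]
Rasmussen \cite{ras2,ras} computed $\mathscr H$ for two-bridge knots, and showed that for alternating knots it need not be thin. Nakagane and Sano \cite{ns} proved Morton's bound in $\mathscr H$ for closed braid diagrams of knots. Vanishing results in the homological grading, for positive braids and some of their relatives, appear in \cite{bm}. We know of no earlier computation of $\Top(D)$ for alternating or positive diagrams in general.

Our answer involves the following algebra. Orient the edges of a bipartite graph $G$ in any way. A cycle $C$ (simple, possibly of length two) determines, up to sign, a vector $[C]\in\Q^G$ with entries $0,\pm1$. Define the \emph{cycle algebra} and its reduced version by
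\[\cR(G)=\Sym(\Q^G)\big/\big([C]^{|C|/2}\big),\qquad \cB(G)=\Sym\big(\Ho_1(G;\Q)\big)\big/\big([C]^{|C|/2}\big),\]
where $C$ runs over all cycles. If $G$ is obtained from a graph by subdividing each edge once, then $\cB(G)$ is a zonotopal power algebra of the kind studied by Postnikov and Shapiro \cite{ps}.

\begin{thm}\label{thm:ehr}
For every bipartite graph $G$, planar or not, the Hilbert series of $\cR(G)$ is $\Ehr_G(x)$. If $G$ is connected, then that of $\cB(G)$ is $I_G(x)$.
\end{thm}

Let $W$ be the $(s-1)$-dimensional space of rational combinations of vertices with coefficient sum zero, and let $\partial\colon\Q^G\to W$ be the boundary map. For $H\subset G$ put
\[\cK(H)=\cR(H)\otimes\Lambda W,\]
with the differential $d$ that is the derivation given by $de=\partial e$ and $d|_W=0$. It is well defined because $\partial[C]=0$. We use a bigrading $(j,h)$ in which edges have degree $(1,1)$ and $W$ has degree $(1,0)$. Inclusions of subgraphs induce chain maps. Finally, let
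\[\cK(G,N)=\bigoplus_{Z\subset N}\cK(G\setminus Z)\]
be the total complex of the resulting cube, with $h$ raised by $|Z|$ in the summand of $Z$. Its differential preserves $j$ and lowers $h$ by one. Here is our main result.

\begin{thm}\label{thm:main}
Let $D$ be any oriented diagram of a link $L$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\mathscr H^{i,*,*}(L)=0$ for $i<-(n-s+1)$.
\item $\Top(D)$ is isomorphic to the homology of $\cK(G,N)$. The bidegree $(j,h)$ corresponds to $a=2j+w-s+1$ and $m=j+h-2|N|$.
\end{enumerate}
\end{thm}

Taking Euler characteristics and using Theorem \ref{thm:ehr}, we recover \eqref{eq:kato} and with it the theorem of K\'alm\'an and Murakami. Neither is used in the proof. The product formula of \cite{mp} lifts as well; see \cite{chs} for its counterpart in knot Floer homology.

\begin{cor}\label{cor:prod}
$\Top(D)$ depends only on the signed Seifert graph. If that graph is connected, then $\Top(D)$ is the tensor product of the groups associated to its blocks.
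\end{cor}

Theorem \ref{thm:main} determines one quantum degree only, and the signed Seifert graph determines no other in general. For instance, the closures of $\sigma_1^2\sigma_2^2$ and $(\sigma_1\sigma_2)^2$ have the same signed Seifert graph, but already in the next degree, $i=0$, their Euler characteristics are $-2v^4$ and $-v^4$. We do not treat integer coefficients.

The idea of the proof is to study all smoothings of $D$ at once. An exterior algebra acts on the resulting cube of complexes. After Koszul duality, each complex has cohomology in a single degree, so the cube becomes a diagram of modules. A computation tree then shows that this diagram is determined by the subgraphs with at most one cycle.

Now let $G$ be a connected plane bipartite graph with color classes $E,V$ and set of regions $R$. Let $L_G$ be the positive special alternating diagram with Seifert graph $G$. Direct the dual graph $G^*$ so that each edge has $E$ on its right, and fix $r_0\in R$. By \cite[Theorem 1.1]{km}, the spanning trees of $G$ that are dual to spanning arborescences of $G^*$ rooted at $r_0$ form a triangulation $\Delta$ of $Q_G$. A \emph{parking function} \cite{ps} is a map $\pi\colon R\setminus\{r_0\}\to\N$ such that each non-empty $U\subset R\setminus\{r_0\}$ contains an $r$ that receives more than $\pi(r)$ edges from outside $U$. Let $X_G$ be the set of $\mathrm{Spin}^c$ structures that support the sutured Floer homology of the complement of the Seifert surface of $L_G$. It is a finite subset of an affine lattice, so the ring $\Q^{X_G}$ of functions on it is filtered by polynomial degree.

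\begin{thm}\label{thm:special}
We have $\Top(L_G)\cong\cB(G)$, where degree $j$ corresponds to $(a,m)=(2j+n-s+1,2j)$. Furthermore:
\begin{enumerate}[label={\rm(\alph*)}]
\item the graded dual of $\cB(G)$ is the quotient of the face ring $\Q[\Delta]$ by the linear forms $\sum_{e\ni u}y_e$, one for each vertex $u$ of $G$;
\item the monomials $\prod_r[\partial r]^{\pi(r)}$, where $\pi$ is a parking function and $[\partial r]$ is the boundary of the region $r$, form a basis of $\cB(G)$;
\item $\cB(G)$ is isomorphic to the associated graded ring $\gr\Q^{X_G}$.
\end{enumerate}
\end{thm}

Parts (a) and (b) lift Theorems 1.3 and 1.4 of \cite{km}. Part (c) derives the top HOMFLY coefficients of $L_G$ from the Floer homology of its own Seifert surface. This is named as a goal in \cite{jkr}, and it is anticipated in \cite{km}, where parking functions are described as a rearrangement of $X_G$ with reference to planned work with D.~Thurston.

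For homogeneous diagrams \cite{cromwell}, which include all alternating and all positive ones, the answer has a closed form.

\begin{thm}\label{thm:homog}
Let $D$ be a connected homogeneous diagram, with positive blocks $G_k$ and negative blocks $G'_l$ of first Betti numbers $b_k$ and $b'_l$. The Poincar\'e polynomial of $\Top(D)$, with $v^at^m$ recording the bidegree, is
\[\prod_kv^{b_k}I_{G_k}(v^2t^2)\cdot\prod_l(vt)^{-b'_l}I_{G'_l}(v^{-2}t^{-2}).\]
\end{thm}

Section \ref{sec:tree} sets up the computation tree, and Section \ref{sec:alg} applies it to prove Theorem \ref{thm:ehr}. The two parts of Theorem \ref{thm:main} occupy Sections \ref{sec:morton} and \ref{sec:main}. Theorems \ref{thm:homog} and \ref{thm:special} are deduced in Sections \ref{sec:homog} and \ref{sec:park}.

\section{The computation tree}\label{sec:tree}

We use the classical resolution into descending diagrams \cite{cromwell}, phrased in terms of graphs. It is closely related to the Jaeger trees of K\'alm\'an and T\'othm\'er\'esz \cite{kt}.

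Let $G$ be a bipartite graph. A \emph{state} is a pair $(H,N)$ with $N\subset H\subset G$. Edges of $N$ are \emph{negative} and the other edges of $H$ are \emph{positive}. A cycle in $H$ is \emph{alternating} if the signs alternate along it. We write $H-e$ and $N+e$ for removing and adding an edge, and $b_1(H)$ for the first Betti number.

Fix an orientation of $G$ such that edge directions alternate along every cycle, for example the one from one color class to the other. Fix also a cyclic order of the edges at each vertex. A \emph{corner} is a gap between consecutive edges at a vertex (an isolated vertex has one corner), and we order the corners linearly.

The \emph{tour} of $H$ begins at the first corner. From a corner at $u$, it proceeds to the next edge $e$ around $u$. If $e\notin H$, it moves to the corner after $e$ at $u$. If $e\in H$, it traverses $e$ and moves to the corner after $e$ at the other endpoint. Whenever the tour closes up, it restarts at the first unvisited corner.

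An edge of $H$ is \emph{good} if it is positive and first traversed forward, or negative and first traversed backward. A state is \emph{descending} if all of its edges are good. Each $H$ has exactly one descending state.

Any other state has two \emph{descendants}: take the first edge along the tour that is not good, and either switch its sign or delete it. Iterating this gives the \emph{computation tree} of the state. Neither operation affects the tour before the edge in question, so no edge is altered twice along a branch. Hence the tree is finite, and its leaves are descending.

\begin{lem}\label{lem:alt}
If a descending state contains a cycle, then it contains an alternating cycle.
\end{lem}

\begin{proof}
Consider the first time that a new edge leads the tour to a previously visited vertex $u$. This must happen, as $H$ is not a forest. Until then the tour is a depth-first search: it retreats from a vertex only after using all edges there, and it restarts only after exhausting a component. Since $u$ has an unused edge, it lies on the search path to the current vertex. We obtain a cycle whose edges were all first traversed in the same direction around it. Their orientations alternate and they are good, so their signs alternate.
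\end{proof}

Suppose that $G$ is the Seifert graph of $D$. A state gives a diagram $D(H,N)$, in which the crossings outside $H$ are smoothed and the others have the signs of the state. We take the cyclic orders from the oriented Seifert circles. We direct each edge from the circle on the left of the crossing to the one on its right, looking along the strands. Two consecutive edges of a cycle lie on the same side of their common circle, because the rest of the cycle joins them without meeting that circle. So directions do alternate along cycles.

The tour of $H$ now follows the link components of $D(H,N)$. At a positive crossing the overpass runs from left to right, and at a negative one from right to left. Thus an edge is good exactly when its crossing is first met on the overpass. In particular, \emph{a descending state gives a diagram of an unlink}.

\section{The cycle algebra and the root polytope}\label{sec:alg}

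For a state $(H,N)$ put
\[\varepsilon(H,N)=\sum_{Z\subset N}(-1)^{|Z|}\Ehr_{H\setminus Z}(x).\]
For $e\in H\setminus N$ we have
\begin{equation}\label{eq:eps}
\varepsilon(H,N)=\varepsilon(H,N+e)+\varepsilon(H-e,N).
\end{equation}
The second claim below is due to Kato \cite{kato}. We include a short proof.

\begin{lem}\label{lem:eps}
If $H$ is a forest, then $\varepsilon(H,N)=x^{|N|}/(1-x)^{|H|}$. If $(H,N)$ has an alternating cycle, then $\varepsilon(H,N)=0$.
\end{lem}

\begin{proof}
The root polytope of a forest $H$ is a unimodular simplex, so $\Ehr_H=(1-x)^{-|H|}$. The first claim follows.

Let $C$ be an alternating cycle with positive and negative halves $C_+$ and $C_-$. By \eqref{eq:eps} we may assume that $N=C_-$. For a lattice point $p$, let $\Pi$ be the polytope of all $y\in\R_{\ge0}^H$ with $\sum_{e=uv}y_e(\mathbf u+\mathbf v)=p$. Then $p$ is counted by $\Ehr_{H\setminus Z}$ if and only if the face $\Pi_Z=\{y\in\Pi\mid y_e=0\text{ for }e\in Z\}$ is non-empty. Raising the coordinates in $C_+$ and lowering those in $C_-$ at equal rates gives a deformation retraction of $\Pi$ onto $\bigcup_{e\in C_-}\Pi_{\{e\}}$. By inclusion--exclusion for the Euler characteristic, $\sum_{Z\subset C_-}(-1)^{|Z|}\chi(\Pi_Z)=0$. So $p$ contributes zero.
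\end{proof}

Let $\cP(H)\subset\Q[y_e\mid e\in H]$ consist of the polynomials that have degree less than $|C|/2$ on every line parallel to $[C]$, for each cycle $C\subset H$. Letting $e$ act as $\partial/\partial y_e$ identifies $\cP(H)$ with the graded dual of $\cR(H)$. The map $\cR(H-e)\to\cR(H)$ is dual to \emph{restriction}, that is, to setting $y_e=0$.

Let $\cP(H,N)$ be the subspace of polynomials divisible by $y^N=\prod_{e\in N}y_e$. For $e\in H\setminus N$ there is an exact sequence
\begin{equation}\label{eq:left}
0\to\cP(H,N+e)\to\cP(H,N)\to\cP(H-e,N).
\end{equation}
Degree in the direction $[C]$ is additive on products. Therefore
\begin{equation}\label{eq:half}
\cP(H,N)=0\quad\text{if $N$ contains at least half of some cycle of $H$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ehr}]
Inequalities between series are coefficientwise. By Lemmas \ref{lem:alt} and \ref{lem:eps} and by \eqref{eq:half}, we have $\Hilb\cP(H,N)=\varepsilon(H,N)$ for descending states. In the computation tree of a state with no negative edges, only positive edges are altered. So \eqref{eq:eps} and \eqref{eq:left} give $\Hilb\cP\le\varepsilon$ at all of its nodes.

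Given $e\in H$, choose the first corner to be the one just before $e$ at its head. Then $(H,\{e\})$ is a descendant of $(H,\varnothing)$, and
\[\Hilb\cP(H)-\Hilb\cP(H-e)\le\Hilb\cP(H,\{e\})\le\Ehr_H-\Ehr_{H-e}.\]
In other words, the defect $\Ehr_H-\Hilb\cP(H)$ can only grow when an edge is added. It is zero for $H=\varnothing$. Removing a parallel edge changes neither $\cR$ nor $\Ehr$. So it suffices to show that the defect of the complete bipartite graph $K=K_{b,c}$ is at most zero.

Direct the edges from one color class to the other, and view $y$ as a $b\times c$ matrix. The entries of its upper left $(b-1)\times(c-1)$ submatrix, together with $b+c-1$ independent row and column sums, form a coordinate system. For a cycle $C$ of length $2k$, the matrix $[C]$ has vanishing row and column sums and only $k$ non-zero rows. Its rank is therefore less than $k$. It follows that any minor of the submatrix, times any monomial in the chosen sums, lies in $\cP(K)$. These products are linearly independent, so
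\[\Hilb\cP(K)\ge\frac{\sum_j\binom{b-1}j\binom{c-1}jx^j}{(1-x)^{b+c-1}}=\sum_j\binom{j+b-1}{b-1}\binom{j+c-1}{c-1}x^j=\Ehr_K.\]
Here the middle equality is Euler's hypergeometric transformation, and the last one holds because $Q_K$ is a product of two simplices.

Finally, if $T$ is a spanning tree of $G$, then $\Q^G=\Ho_1(G;\Q)\oplus\Q^T$. Hence
\begin{equation}\label{eq:split}
\cR(G)=\cB(G)\otimes\Sym(\Q^T),
\end{equation}
which gives the second claim.
\end{proof}

\begin{ex}\label{ex:K32}
The graph $K_{3,2}$ has three cycles, each of length four. Thus $\cB(K_{3,2})=\Q[x_1,x_2]/(x_1^2,x_2^2,(x_1+x_2)^2)$, with Hilbert series $1+2x$.
\end{ex}

\section{Morton's inequality for HOMFLY homology}\label{sec:morton}

\subsection{Gradings}

We recall Khovanov's description \cite{kh} of $\mathscr H$. Let $A=\Q[x_1-x_2,\dots,x_{s-1}-x_s]$, with linear forms in degree one. Let $B_k=A\otimes_{A^k}A$, where $A^k$ is the subring fixed by the exchange of $x_k$ and $x_{k+1}$. The braid generators $\sigma_k$ and $\sigma_k^{-1}$ are assigned the Rouquier complexes of bimodules
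\[T_k=[B_k\to A],\qquad T_k^-=[A\langle1\rangle\to B_k].\]
In both, $B_k$ has homological degree $h=1$ and the differential lowers $h$. The symbol $\langle1\rangle$ raises the polynomial degree by one. Up to homotopy and grading shifts, these complexes satisfy the relations of the braid group \cite{rouquier}.

For a braid word, tensor the complexes of its letters and apply Hochschild cohomology $HH^j$ termwise. A class in $HH^j$ of polynomial degree $p$ has \emph{level} $\ell=p+j$. The homology of the resulting complex is $\mathscr H$ of the closure. If the word has $n$ letters, $n_-$ of them negative, and writhe $w$, then the invariant gradings are
\begin{equation}\label{eq:gradings}
i=2\ell-(n-s+1),\qquad a=2j+w-s+1,\qquad m=j+h-2n_-.
\end{equation}
The triple grading of \cite{ras} is $(i,a,a-2m)$.

We have $HH^*(A)=A\otimes\Lambda\Theta$, where $\Theta$ is an $(s-1)$-dimensional space with $j=1$ and $\ell=0$. This has two consequences. First, $\Lambda\Theta$ acts on $HH^*$ of every bimodule by the Yoneda product, naturally in the bimodule. So it acts on all of our complexes, preserving $\ell$ and $h$. Second, the homology of the $c$-component unlink vanishes for $i<c-1$. For $i=c-1$ it has dimension $\binom{c-1}t$ in bidegree $(a,m)=(2t-c+1,t)$, and is zero in other bidegrees.

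\subsection{The cube of a diagram}

Let $D$ be any diagram. The Yamada--Vogel algorithm \cite{vogel,yamada} (see also \cite[Chapter 2]{kassel}) turns $D$ into a closed braid on $s$ strands. It uses isotopies of $S^2$ and a number $r$ of Reidemeister II moves, each of which creates two crossings away from the existing ones. So the crossings of $D$ are letters of the braid word, and the same moves apply to every $D(H,N)$. They produce a word $\beta(H,N)$, obtained by deleting or inverting some of those letters.

Let $C(H,N)$ be the complex of $\beta(H,N)$, with $\ell$ lowered by $r$ and $h$ lowered by $2r$. Then \eqref{eq:gradings} holds with the crossing numbers and the writhe of $D(H,N)$. In particular, level zero computes $\Top(D(H,N))$. Part (i) of Theorem \ref{thm:main} is the first assertion below.

\begin{prop}\label{prop:morton}
The complex $C(H,N)$ is acyclic in negative levels. If $(H,N)$ is descending and contains a cycle, then it is also acyclic in level zero.
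\end{prop}

\begin{proof}
Let $(H,N)$ be descending, and let $H$ have $c$ components. Then $D(H,N)$ is an unlink with at least $c$ components. Its homology lies in degrees $i\ge c-1$, that is, in levels with
\[2\ell\ge c-1+|H|-s+1=b_1(H).\]
This proves both claims for descending states.

For other states we use induction on $|H|$, together with the skein sequences familiar from \cite{ras2}. At any crossing there are termwise split exact sequences
\begin{equation}\label{eq:skein}
0\to A\to T_k\to B_k\to0,\qquad 0\to B_k\to T_k^-\to A\langle1\rangle\to0,
\end{equation}
with each term in the homological degree specified above. They remain exact after tensoring and applying $HH^*$. The terms $A$ and $A\langle1\rangle$ give shifts of the complex in which the crossing is smoothed. By induction, these are acyclic in negative levels. So switching a crossing does not change the homology in negative levels, and we may switch to the descending state.
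\end{proof}

Let $F(H)$ be the level zero part of $C(H,\varnothing)$. It is a finite-dimensional complex of graded $\Lambda\Theta$-modules. The inclusions $A\subset T_k$ make each $F(H)$ a subcomplex of $F(G)$. Put
\[F(H,N)=F(H)\Big/\sum_{e\in N}F(H-e).\]
This is the level zero part of the complex with $B_k$ at the crossings in $N$.

If we ignore the differential, $F(G)$ is a direct sum over the sets $Y\subset G$ of crossings at which $B_k$ is chosen. The terms that make up $F(H,N)$ are those with $N\subset Y\subset H$. Hence for $e\in H\setminus N$ we have an exact sequence
\begin{equation}\label{eq:ses}
0\to F(H-e,N)\to F(H,N)\to F(H,N+e)\to0.
\end{equation}
For the same reason, the total complex of the cube $\big(F(H\setminus Z)\big)_{Z\subset N}$ maps quasi-isomorphically onto $F(H,N)$.

\begin{prop}\label{prop:F}
The homology of $F(H,N)$ is $\Top(D(H,N))$. Moreover:
\begin{enumerate}[label={\rm(F\arabic*)}]
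\item The homology of $F(\varnothing)$ is a free $\Lambda\Theta$-module of rank one.
\item If $H$ is a forest with $c$ components, then the homology of $F(H,N)$ lies in degree $h=|N|$, and its Hilbert series in $j$ is $x^{|N|}(1+x)^{c-1}$.
\item If $(H,N)$ is descending and contains a cycle, then $F(H,N)$ is acyclic.
\end{enumerate}
\end{prop}

\begin{proof}
Allow any of $A$, $T_k$, $T_k^-$, $B_k$ at each crossing of $D$. By Proposition \ref{prop:morton}, the first sequence in \eqref{eq:skein}, and induction on the number of $B_k$'s, all such complexes are acyclic in negative levels. By the second sequence, replacing $T_k^-$ with $B_k$ is then a quasi-isomorphism in level zero. This proves the first claim, and (F3) follows from Proposition \ref{prop:morton}.

If $H$ is a forest, then the Seifert surface of $D(H,N)$ consists of $c$ disks, so the link is the $c$-component unlink. Its top is in degree $i=c-1$. By \eqref{eq:gradings}, the bidegree $(a,m)=(2t-c+1,t)$ corresponds to $(j,h)=(t+|N|,|N|)$. This is (F2).

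The braid $\beta=\beta(\varnothing,\varnothing)$ has $s$ strands and closes to the $s$-component unlink. The group of its closure is the quotient of the free group of rank $s$ by the relations $g=\beta(g)$, and this quotient is again free of rank $s$. Free groups of finite rank are Hopfian, so $\beta$ acts trivially. By the faithfulness of Artin's representation, $\beta$ is the trivial braid. Its Rouquier complex is thus homotopy equivalent to a shift of $A$, which gives (F1).
\end{proof}

\section{HOMFLY homology and the Seifert graph}\label{sec:main}

In this section we identify the cube $F$, using only (F1)--(F3). The first step is the Koszul duality that relates ordinary and equivariant cohomology \cite{gkm}.

Let $\theta_1,\dots,\theta_{s-1}$ be a basis of $\Theta$, with dual basis $u_1,\dots,u_{s-1}$. Let $S=\Q[u_1,\dots,u_{s-1}]$ be the ring of polynomial functions on $\Theta$. Define
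\[\cM(H,N)=F(H,N)^*\otimes S,\quad\text{with differential}\quad d^*\otimes1+(-1)^h\sum_k\theta_k^*\otimes u_k.\]
Its \emph{cohomological degree} is $h-j$, and its \emph{weight} is $j$ plus the degree in $S$. The differential raises the former by one and preserves the latter. So $\cM(H,N)$ is a bounded complex of free graded $S$-modules, and
\begin{equation}\label{eq:back}
\cM(H,N)\otimes_S\Q=F(H,N)^*.
\end{equation}
The construction is exact and contravariant. It preserves quasi-isomorphisms, because the filtration by degree in $S$ is finite in each weight. From \eqref{eq:ses} we get
\begin{equation}\label{eq:sesM}
0\to\cM(H,N+e)\to\cM(H,N)\to\cM(H-e,N)\to0.
\end{equation}

Put $\cM(H)=\cM(H,\varnothing)$ and $M(H)=\Ho^0\cM(H)$. We call the maps $M(H)\to M(H')$, for $H'\subset H$, \emph{restrictions}. Suppose that each $\cM(H\setminus Z)$, $Z\subset N$, has cohomology in degree zero only. Canonical truncation is functorial, so $\cM(H,N)$ is then quasi-isomorphic, over $S$, to the cube complex
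\begin{equation}\label{eq:cube}
M(H)\to\bigoplus_{e\in N}M(H-e)\to\bigoplus_{\{e,f\}\subset N}M(H-e-f)\to\cdots,
\end{equation}
whose first term is in degree zero.

\begin{lem}\label{lem:forest}
There are vectors $\rho_e\in\Theta$, $e\in G$, with the following properties for each forest $\Gamma\subset G$.
\begin{enumerate}[label={\rm(\roman*)}]
\item The $\rho_e$ with $e\in\Gamma$ are linearly independent.
\item $M(\Gamma)=\Q[y_e\mid e\in\Gamma]$, compatibly with restrictions, and $S$ acts by pullback along $y\mapsto\sum y_e\rho_e$.
\item The cohomology of $\cM(\Gamma,N)$ is $y^NM(\Gamma)$, in degree zero.
\end{enumerate}
\end{lem}

\begin{proof}
By (F1) and (F2), we may identify $\Ho_0F(\varnothing)$ with $\Lambda\Theta$. For $e\in\Gamma$ we have $\Ho_0F(\Gamma,\{e\})=0$ by (F2), so $\Ho_0F(\Gamma-e)\to\Ho_0F(\Gamma)$ is onto by \eqref{eq:ses}. Hence $\Ho_0F(\Gamma)$ is a quotient of $\Lambda\Theta$. Let $\Theta_\Gamma\subset\Theta$ be the kernel in degree $j=1$. By (F2) it has dimension $|\Gamma|$, and a comparison of Hilbert series gives $\Ho_0F(\Gamma)=\Lambda(\Theta/\Theta_\Gamma)$. Let $\rho_e$ span the line $\Theta_{\{e\}}$.

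For distinct $e,f\in\Gamma$, the group $\Ho_2F(\Gamma,\{e,f\})$ is the kernel of
\[\Ho_0F(\Gamma-e-f)\to\Ho_0F(\Gamma-e)\oplus\Ho_0F(\Gamma-f).\]
By (F2) it vanishes for $j=1$. This says that $\Theta_{\Gamma-e}\cap\Theta_{\Gamma-f}=\Theta_{\Gamma-e-f}$. So $\Theta_{\Gamma-e}$ and $\Theta_{\Gamma-f}$ are distinct hyperplanes of $\Theta_\Gamma$, and they span it. By induction, the $\rho_e$ with $e\in\Gamma$ form a basis of $\Theta_\Gamma$.

The homology of $F(\Gamma)$ lies in degree $h=0$. By truncation, $F(\Gamma)$ is naturally quasi-isomorphic to the module $\Lambda(\Theta/\Theta_\Gamma)$. So $\cM(\Gamma)$ is naturally quasi-isomorphic to the Koszul resolution of the coordinate ring of $\Theta_\Gamma$. This proves (ii). Now \eqref{eq:cube} applies. It is the tensor product of the surjections $\Q[y_e]\to\Q$ for $e\in N$ and the rings $\Q[y_e]$ for $e\in\Gamma\setminus N$, which gives (iii).
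\end{proof}

\begin{lem}\label{lem:pure}
For every $H\subset G$, the cohomology of $\cM(H)$ lies in degree zero, and $\Hilb M(H)=\Ehr_H$.
\end{lem}

\begin{proof}
We claim that at each node $(H',N')$ of the computation tree of $(H,\varnothing)$, the cohomology of $\cM(H',N')$ lies in degree zero and has Hilbert series $\varepsilon(H',N')$. For leaves that are forests, use Lemmas \ref{lem:forest} and \ref{lem:eps}. For the other leaves, the complex is acyclic by (F3), and $\varepsilon=0$ by Lemmas \ref{lem:alt} and \ref{lem:eps}. The claim passes from two descendants to their parent by \eqref{eq:sesM} and \eqref{eq:eps}.
\end{proof}

\begin{lem}\label{lem:glue}
If $b_1(H)\ge1$, then $M(H)\to\bigoplus_{e\in H}M(H-e)$ is injective. If $b_1(H)\ge2$, then its image consists of all families $(f_e)$ such that $f_e$ and $f_{e'}$ have the same restriction to $H-e-e'$ for all $e\ne e'$.
\end{lem}

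\begin{proof}
By \eqref{eq:cube}, it suffices to show that $\cM(H,H)$ has no cohomology in degrees below $b_1(H)$. We prove the corresponding statement for each node $(H',N')$ of the computation tree of $(H,H)$. It holds for leaves by Lemma \ref{lem:forest} and (F3). At any other node the altered edge $e$ is negative, and \eqref{eq:sesM} gives an exact sequence
\[\Ho^{t-1}\cM(H'-e,N'-e)\to\Ho^t\cM(H',N')\to\Ho^t\cM(H',N'-e).\]
If $t<b_1(H')$, then $t-1<b_1(H'-e)$. So both outer groups vanish by induction.
\end{proof}

Let $\cS(H)$ be the quotient of $\Q[y_e\mid e\in H]$ by the monomials $y^C$, where $C\subset H$ is a cycle. An element of $\cS(H)$ is the same as a family of polynomials, one for each forest in $H$, that is compatible with restrictions. We therefore have maps
\[M(H)\to\cS(H)\leftarrow\cP(H).\]
Both are injective, by induction on $|H|$. Indeed, they are isomorphisms for forests, and an element of either kernel restricts to zero on each $H-e$. If $H$ has a cycle, such an element vanishes by Lemma \ref{lem:glue} or by \eqref{eq:half} with $N=H$. From now on we regard $M(H)$ and $\cP(H)$ as subspaces of $\cS(H)$. The first is an $S$-submodule.

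\begin{lem}\label{lem:coord}
After rescaling the $\rho_e$, there is an isomorphism $\Theta\cong W$ that takes $\rho_e$ to $\partial e$ for all $e\in G$.
\end{lem}

\begin{proof}
Let $C$ be a cycle of length $2k$, and suppose that the $\rho_e$ with $e\in C$ are independent. Then $1$ generates $\cS(C)$ over $S$. Since $M(C)$ is non-zero in weight zero, it equals $\cS(C)$ and has Hilbert series $(1-x^{2k})/(1-x)^{2k}$. But Lemma \ref{lem:pure} and Theorem \ref{thm:ehr} give $(1-x^k)/(1-x)^{2k}$, a contradiction.

So cycles give dependent sets and forests give independent ones. That is, the $\rho_e$ represent the cycle matroid of $G$ over $\Q$, as do the $\partial e$. Two representations of a binary matroid over the same field differ by rescaling the vectors and by an isomorphism of their spans \cite{bl}. Such an isomorphism extends to $\Theta\cong W$, because the dimensions agree.
\end{proof}

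Fix these choices. Now $S$ acts on polynomials by pullback along $\partial$. Such pullbacks are constant in each direction $[C]$, so $\cP(H)$ is an $S$-submodule of $\cS(H)$ as well.

\begin{prop}\label{prop:MP}
We have $M(H)=\cP(H)$ for all $H\subset G$.
\end{prop}

\begin{proof}
Both sides have Hilbert series $\Ehr_H$, so it is enough to prove $\cP(H)\subset M(H)$. We use induction on $|H|$. The case of a forest is Lemma \ref{lem:forest}.

Suppose that $H$ has a unique cycle $C$, of length $2k$. The kernel of $\partial$ on $\Q^H$ is spanned by $[C]$. So for any $e\in C$, the $S$-module $\cP(H)$ is generated by $1,y_e,\dots,y_e^{k-1}$. In weights below $k$ we have $\cP(H)=\cS(H)$, and hence $M(H)=\cS(H)$ by dimension. Thus $M(H)$ contains the generators.

Suppose that $b_1(H)\ge2$, and let $f\in\cP(H)$. By induction, the restriction of $f$ to $H-e$ lies in $M(H-e)$. By Lemma \ref{lem:glue}, these restrictions come from some $g\in M(H)$. Each forest in $H$ is a proper subgraph, so $f=g$ in $\cS(H)$.
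\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(ii)}]
By Lemma \ref{lem:pure}, Proposition \ref{prop:MP}, and \eqref{eq:cube}, the complex $\cM(G,N)$ is quasi-isomorphic over $S$ to the cube complex of the modules $\cP(G\setminus Z)$, $Z\subset N$. Tensor both with the Koszul resolution $S\otimes\Lambda W^*$ of $\Q$. As $\cM(G,N)$ is a bounded complex of free modules, the first result is quasi-isomorphic to $F(G,N)^*$ by \eqref{eq:back}. The second result is
\[\bigoplus_{Z\subset N}\cP(G\setminus Z)\otimes\Lambda W^*,\]
which is the graded dual of the complex $\cK(G,N)$.

A polynomial of degree $p$ on $G\setminus Z$, tensored with an element of $\Lambda^tW^*$, has weight $p+t$ and cohomological degree $|Z|-t$. In $F(G,N)^*$ these numbers are $j$ and $h-j$. So $(j,h)=(p+t,p+|Z|)$, which is the bigrading of $\cK(G,N)$. The Theorem now follows from Proposition \ref{prop:F} and \eqref{eq:gradings}.
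\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:prod}]
The first claim is immediate. If $G$ is connected, then $W$ is the direct sum of the corresponding spaces for the blocks, and each cycle lies in one block. So $\cK(G,N)$ is the tensor product of the complexes of the blocks. The shifts $w-s+1$ and $2|N|$ are additive.
\end{proof}

\begin{ex}
Let $G$ be a cycle of length $2k$ with $l$ negative edges. The cube complex of the $\cP(G\setminus Z)$ reduces to the map $\cP(G)\to\Q[y]/(y^N)$. Its source and target are free over $S$, with bases $1,\dots,y_e^{k-1}$ and $1,\dots,y_e^{l-1}$. If $l<k$, then $\Top(D)$ has one generator for each $l\le j<k$, with $h=j$. If $l>k$, it has one for each $k\le j<l$, with $h=j+1$. If $l=k$, it vanishes. This is consistent with $D$ being a diagram of the boundary of an annulus with $k-l$ full twists.
\end{ex}

\section{Homogeneous links}\label{sec:homog}

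\begin{proof}[Proof of Theorem \ref{thm:homog}]
Seifert graphs are planar, so each block is the Seifert graph of a special alternating diagram. By Corollary \ref{cor:prod}, it suffices to treat such a diagram, with connected Seifert graph $G$ and $b=b_1(G)=n-s+1$.

Suppose that all edges are positive, and let $T$ be a spanning tree. The map $\partial\colon\Q^T\to W$ is an isomorphism. By \eqref{eq:split}, $\cK(G)$ is the tensor product of $\cB(G)$ with a Koszul complex whose homology is $\Q$. Hence
\begin{equation}\label{eq:pos}
\Top(D)\cong\cB(G),\qquad h=j,\qquad(a,m)=(2j+b,2j).
\end{equation}
By Theorem \ref{thm:ehr}, the Poincar\'e polynomial is $v^bI_G(v^2t^2)$.

Now let all edges be negative. We claim that at each node $(H,N)$ of the computation tree of $(G,G)$ with $H$ connected, the homology of $F(H,N)$ lies on the line $h-j=b_1(H)$. For leaves this follows from (F2) and (F3). At another node, let $e\in N$ be the altered edge. If $e$ is a bridge, then it is a block, and by Corollary \ref{cor:prod} and (F2), switching it shifts $j$ and $h$ equally. If $e$ is not a bridge, then both descendants are connected, and we apply the exact sequence
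\[\Ho_hF(H,N-e)\to\Ho_hF(H,N)\to\Ho_{h-1}F(H-e,N-e).\]
In both cases the claim follows by induction.

At the root we get $h-j=b$, which by \eqref{eq:gradings} means $m=a$. So $\Top(D)$ is determined by its Euler characteristic. Mirroring replaces $v$ with $-v^{-1}$ in $P$, so by the positive case this Euler characteristic is $(-v)^{-b}I_G(v^{-2})$. The Poincar\'e polynomial is therefore $(vt)^{-b}I_G(v^{-2}t^{-2})$.
\end{proof}

\section{HOMFLY homology, parking functions, and Floer homology}\label{sec:park}

\begin{proof}[Proof of Theorem \ref{thm:special}]
The first claim is \eqref{eq:pos}. Direct all edges from $E$ to $V$. The simplices of $\Delta$ are unimodular, so $\Hilb\Q[\Delta]=\Ehr_G$, and $\dim\cB(G)=I_G(1)$ is the number of maximal simplices of $\Delta$. (The trees of $\Delta$ use at most one edge from each parallel class, by the argument that proves \cite[Theorem 1.1]{km}.)

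(a) In \cite[Sections 2 and 3]{km}, K\'alm\'an and Murakami construct a binary tree of states with root $(G,\varnothing)$. The descendants of a node $(H,N)$ are $(H-e,N)$ and $(H,N+e)$ for some positive edge $e$. At each leaf, either $H$ is one of the spanning trees of $\Delta$, or the state contains an alternating cycle.

Let $0\ne f\in\cP(G)$. By \eqref{eq:left}, we can walk from the root to a leaf so that at each node the restriction of $f$ to $H$ is a non-zero element of $\cP(H,N)$. By \eqref{eq:half}, the leaf is a tree of $\Delta$. Thus the restriction map $\cP(G)\to\Q[\Delta]$ is injective, and by Theorem \ref{thm:ehr} it is an isomorphism. It is linear over $S$, whose linear forms act by the span of the sums $\sum_{e\ni u}y_e$. By \eqref{eq:split}, $\cP(G)\otimes_S\Q$ is the dual of $\cB(G)$.

(b) The classes $x_r=[\partial r]$, for $r\ne r_0$, form a basis of $\Ho_1(G;\Q)$. For non-empty $U\subset R\setminus\{r_0\}$, let $d_U$ be the number of edges of $G^*$ that enter $U$. The class $\sum_{r\in U}x_r$ is a sum of edge-disjoint cycles. Along each of them the dual edges alternately enter and leave $U$, so their total length is $2d_U$. By the pigeonhole principle,
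\[\Big(\sum_{r\in U}x_r\Big)^{d_U}=0\quad\text{in }\cB(G).\]
Postnikov and Shapiro \cite[Lemma 5.1 and Theorem 5.2]{ps} show that, for any rooted digraph, the parking function monomials span the quotient of the polynomial ring by these powers. So they span $\cB(G)$. Their number is the number of spanning arborescences \cite[Theorem 2.1]{ps}, which is $\dim\cB(G)$.

(c) Assume that $G$ has an edge, the other case being trivial. For $U\subset R$, let $E(U)$ be the set of elements of $E$ that lie on the boundary of some region in $U$. Juh\'asz, K\'alm\'an, and Rasmussen \cite[Theorem 1.1]{jkr} identify $X_G$ affinely with the set of hypertrees of the hypergraph $(E,R)$. These are functions $\mathbf f\colon R\to\N$, and they satisfy
\[\sum_{r\in R}\mathbf f(r)=|E|-1,\qquad\sum_{r\in U}\mathbf f(r)\le|E(U)|-1\quad\text{for }U\ne\varnothing.\]
Their number equals the number of spanning arborescences of $G^*$ \cite[Section 2]{jkr}, so $|X_G|=\dim\cB(G)$.

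Send $[\partial r]$ to the class of the function $\mathbf f\mapsto\mathbf f(r)$. This respects the relation $\sum_r[\partial r]=0$ and defines a surjection $\Sym\Ho_1(G;\Q)\to\gr\Q^{X_G}$. A cycle $C$ of length $2k$ splits $R$ into two sets $U$ and $U'$, with $[C]=\pm\sum_{r\in U}[\partial r]$. We have $E(U)\cup E(U')=E$ and $|E(U)\cap E(U')|=k$. For every hypertree,
\[|E|-|E(U')|\le\sum_{r\in U}\mathbf f(r)\le|E(U)|-1,\]
and this interval contains exactly $k$ integers. So the function $\sum_{r\in U}\mathbf f(r)$ satisfies a monic equation of degree $k$ on $X_G$, and $[C]^k$ maps to zero. We obtain a surjection $\cB(G)\to\gr\Q^{X_G}$ between spaces of equal dimension.
\end{proof}

\begin{ex}
For $G=K_{3,2}$, the parking functions are $(0,0)$, $(1,0)$, and $(0,1)$. They give the basis $1,x_1,x_2$ of the algebra in Example \ref{ex:K32}. The set $X_G$ consists of the three vertices of a triangle, so $\gr\Q^{X_G}$ also has Hilbert series $1+2x$. The homology of $L_G$ vanishes for $i<-2$, and for $i=-2$ its Poincar\'e polynomial is $v^2+2v^4t^2$. Setting $t=-1$ gives the top $v^2+2v^4$ computed in \cite{km}.
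\end{ex}

\end{document}
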